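\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\J}{\mathcal J}

\begin{document}
\title{\bf The minimax Hamming risk of variable selection to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider variable selection under Hamming loss in the Gaussian mean model in $\mathbb R^d$, for vectors with at most $s$ nonzero components, each of size at least $a$. The minimax risk $R$ of coordinate-wise selectors is known explicitly. We study the minimax risk $R^*$ of arbitrary selectors. For all $s\le d/2$ and $a>0$, we prove that $R^*\ge R/2$ and $0\le R-R^*\le C\min(1,Rs^{-2/3})$ with an absolute constant $C$. Both the factor $1/2$ and the order of the remainder are optimal. We find the asymptotics of $R^*/R$ along every sequence with $d+a\to\infty$. Under mild conditions, we also find the asymptotics of $R-R^*$, with the sharp constant. It undergoes a phase transition at $R\asymp s^{2/3}$, between the boundaries of almost full and exact recovery.
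\end{abstract}

\section{Introduction}

Variable selection is the problem of finding the nonzero coordinates of a sparse high-dimensional parameter. Its basic instance, to which results on regression and multiple testing are usually compared, is the sequence model
\[
X_j=\theta_j+\sigma\xi_j,\qquad j=1,\dots,d,
\]
with independent standard Gaussian $\xi_j$. Given $a>0$ and an integer $s\ge1$, let
\begin{align*}
\Theta_d(s,a)&=\{\theta\in\mathbb R^d:\ \text{at most $s$ of the $\theta_j$ are nonzero, and these satisfy }|\theta_j|\ge a\},\\
\Theta_d^+(s,a)&=\Theta_d(s,a)\cap[0,\infty)^d .
\end{align*}
We call these the two-sided and the one-sided class, and write $\Theta$ for either one. Only the ratio $a/\sigma$ matters, so we set $\sigma=1$. A \emph{selector} is an estimator $\hat\eta\in\{0,1\}^d$ of $\eta=(I(\theta_j\neq0))_{j\le d}$. It is \emph{separable} if each $\hat\eta_j$ is a function of $X_j$ alone. With $|\cdot|$ denoting the Hamming distance, our object is
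\[
R^*=\inf_{\hat\eta}\sup_{\theta\in\Theta}\E_\theta|\hat\eta-\eta|,
\]
where the infimum runs over all selectors.

Phase diagrams for the Hamming risk were introduced in \cite{GJWY,JJ}. Butucea, Ndaoud, Stepanova and Tsybakov \cite{BNST} computed the minimax risk $R=s\Psi$ of separable selectors on $\Theta_d^+(s,a)$, and obtained it on $\Theta_d(s,a)$ up to the factor $d/(d-s)$. For arbitrary selectors, their Theorems 2.2 and 3.2 give
\begin{equation}\label{old}
R^*\ge s'\Psi-4s'\exp\Big(-\frac{(s-s')^2}{2s}\Big),\qquad 0<s'\le s .
\end{equation}
When $\Psi$ is of constant order, this leaves a gap of order $\sqrt{s\log s}$. When $\Psi\le4e^{-s/2}$, the bound is void.

Butucea, Mammen, Ndaoud and Tsybakov \cite{BMNT} later treated the problem in which exactly $s$ observations follow one known law and the rest follow another. They identified the minimax selector, showed that choosing the $s$ largest likelihood ratios is optimal within a factor 2, and compared the minimax risk with $R$ under a monotone likelihood ratio condition. Abraham, Castillo and Roquain \cite{ACR} obtained the sharp first-order constant for $a=\sqrt{2\log(d/s)}+O(1)$ when $s$ and $d/s$ grow, as well as rates for stronger signals. In compound decision theory, the corresponding gap for a fixed pair of laws is known to be $o(d)$ \cite{HR} and $O(\sqrt d)$ \cite{HH}. Sharper bounds for squared loss are given in \cite{GR,LH}. These results do not determine how much can be gained on $\Theta$ by giving up separability.

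The present paper determines this gain. In Section~\ref{s2}, we replace \eqref{old} by a bound with the remainder $C\min(1,Rs^{-2/3})$, valid for all $s\le d/2$ and all $a$. Section~\ref{s3} gives a multiplicative bound for arbitrary distributions. In Section~\ref{s4}, we find the first-order asymptotics of $R^*$ for all sequences with $d+a\to\infty$, and then the second-order term. These results show that the nonasymptotic bounds are sharp. The proofs are collected in the Appendix.

Several of our tools have precedents. Reducing a second-order minimax problem to the minimization of Fisher information is due to Levit \cite{Levit} and Bickel \cite{Bickel}. An Airy constant was recently obtained in this way for randomized experiments \cite{SDT}. Conditioned Bernoulli priors are used in \cite{ACD,BNST}, and our argument for small $a$ uses a comparison from \cite{GR}. The quantity $1/W$ below is an analog of the Fisher constant of neighboring shuffled samples studied in \cite{Shvets}. Estimating the number of signals in order to tune a threshold goes back to the compound decision literature \cite{HR}.

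\section{Nonasymptotic minimax bounds}\label{s2}

We assume $s\le d/2$ unless stated otherwise, and put $u=d-s$ and $L=\log(u/s)\ge0$. To treat both classes together, define
\[
\begin{array}{lll}
Z_j=X_j, &\ell(z)=az-a^2/2 &\text{for }\Theta=\Theta_d^+(s,a),\\[2pt]
Z_j=|X_j|, &\ell(z)=\log\cosh(az)-a^2/2 &\text{for }\Theta=\Theta_d(s,a),
\end{array}
\]
and $Y_j=\ell(Z_j)-L$. The symbols $P_\vartheta$ and $E_\vartheta$ refer to a single observation $(Z,Y)$ with mean $\vartheta\ge 0$. Thus $s\,dP_a=e^Yu\,dP_0$. Set
\[
\alpha=P_0(Y\ge0),\qquad \beta=P_a(Y<0),\qquad R=s\beta+u\alpha,\qquad \Psi=R/s .
\]
In the notation of \cite{BNST}, $\Psi$ is $\Psi_+(d,s,a)$ for the one-sided class and $\bar\Psi(d,s,a)$ for the two-sided class.

\begin{proposition}\label{p:sep}
For both classes, $\alpha\le e^{-L/2}\beta$, and the selector $\hat\eta_j=I(Y_j\ge0)$ has maximum risk $R$ on $\Theta$.
\end{proposition}

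No separable selector has maximum risk below $R$ \cite[Theorems 2.2 and 2.5]{BNST}. Hence $R$ is the separable minimax risk for both classes, and the factor $d/(d-s)$ in \cite[Theorem 2.4]{BNST} can be dropped for $s\le d/2$. Our main nonasymptotic result concerns all selectors.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, for both classes, all $1\le s\le d/2$ and all $a>0$,
\[
R\ \ge\ R^*\ \ge\ \max\Big\{\frac R2,\ R-C\min\big(1,\,R\,s^{-2/3}\big)\Big\}.
\]
\end{theorem}

Thus no selector improves on the worst case of thresholding by more than a bounded number of expected errors. Moreover, $R^*/R\to1$ as $s\to\infty$, uniformly in $d$ and $a$, however small the risk is. It also follows that $R^*/s\to0$ if and only if $\Psi\to0$, and $R^*\to0$ if and only if $s\Psi\to0$, with no condition on the growth of $s$.

\section{Generalizations and extensions}\label{s3}

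\subsection{Dependent observations}

Suppose that the supremum in $R^*$ is also taken over all covariance matrices of the Gaussian noise with unit diagonal. The risk of a separable selector depends only on the marginals, and the enlarged model contains the independent one. So Theorem~\ref{t:main} holds in this model as well.

\subsection{Non-Gaussian models}

Let $X_1,\dots,X_d$ be independent, with values in an arbitrary measurable space. Let $X_j$ have density $f_{\eta_j}$, where $f_0,f_1$ are given and $\eta\in\{0,1\}^d$ has at most $s$ nonzero entries.

\begin{theorem}\label{t:gen}
For all $f_0,f_1$ and $1\le s<d$,
\[
\inf_{\hat\eta}\sup_{\eta}\E_\eta|\hat\eta-\eta|\ \ge\ \max\Big(\frac12,\,1-\frac1{\sqrt s}\Big)\int\min\{(d-s)f_0,\,sf_1\}.
\]
\end{theorem}

The integral is the quantity $s\Psi(d,s)$ of \cite[Theorem 3.2]{BNST}. Theorem~\ref{t:gen} therefore gives a bound with no additive remainder in that setting, including its monotone likelihood ratio and crowdsourcing examples.

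\section{Asymptotic analysis. Phase transitions}\label{s4}

We return to the Gaussian model and consider sequences of triples $(d,s,a)$, omitting the index. All results hold for both classes. An important role is played by
\[
p=\Big(\frac12-\frac{L}{a^2}\Big)_+\in[0,1/2].
\]
We first give the leading term of $R^*$. With the convention $0^0=1$, let
\begin{equation}\label{rho}
\rho(d,s,p)=\max_{\nu}\ \sum_{k=0}^{s-1}\Big(\frac{d-k}{d-s}\,\nu_k\Big)^{p}\Big(\frac{k+1}{s}\,\nu_{k+1}\Big)^{1-p},
\end{equation}
where $\nu=(\nu_0,\dots,\nu_s)$ ranges over probability vectors.

\begin{theorem}\label{t:first}
Along any sequence with $s\le d/2$ and $d+a\to\infty$,
\[
R^*=\big(\rho(d,s,p)+o(1)\big)\,R .
\]
\end{theorem}

For example, $\rho(d,1,p)=(d/(d-1))^p\,p^p(1-p)^{1-p}$. This tends to $1/2$ when $d\to\infty$ and $p\to1/2$, so the factor $1/2$ in Theorems~\ref{t:main} and~\ref{t:gen} cannot be increased. For fixed $d,s$ and $a\to\infty$, we get
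\[
R^*/R\to \frac{\lambda_{d,s}}{2\sqrt{s(d-s)}},
\]
where $\lambda_{d,s}$ is the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{k(d-k+1)}$, $k=1,\dots,s$. This is the largest adjacency eigenvalue of the Hamming ball of radius $s$ in $\{0,1\}^d$, familiar from coding theory \cite{FT}.

When $s\to\infty$, the ratio $R^*/R$ tends to 1 and we turn to the second-order term. Let $\omega$ be the density of the measure $sP_a(Y\in\cdot)$, and let $\psi(y)=e^y/(1+e^y)$. Define
\begin{gather*}
\mu=\beta-\alpha,\qquad\kappa=\omega(0),\qquad V=uE_0\psi(Y)=sE_a(1-\psi(Y)),\\
\gamma=E_a\psi(Y)-E_0\psi(Y)=1-\frac Vs-\frac Vu,\qquad W=\frac V\gamma .
\end{gather*}
Here $\mu$ is the decrease in the risk of thresholding when one signal is removed, and $\kappa$ is the curvature of this risk in the threshold. The number $W$ is the variance, at $s$ signals of size $a$, of the natural estimator of the number of signals based on $\sum_j\psi(Y_j)$.

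Let $\mathcal I(X)$ be the Fisher information for location of the law of $X$. For $\lambda>0$, put
\[
\J(\lambda)=\inf_{U\ge0}\Big\{\lambda\,\E U+\frac12\,\mathcal I(U+\xi)\Big\},
\]
where $\xi$ is standard Gaussian and $U$ is a nonnegative random variable independent of $\xi$. We show in Lemma~\ref{l:var} that $\J$ is positive, concave and nondecreasing, and that
\begin{equation}\label{Jlim}
\J(\lambda)\to\frac12\quad(\lambda\to\infty),\qquad \J(\lambda)\sim2^{1/3}\mathsf z\,\lambda^{2/3}\quad(\lambda\to0),
\end{equation}
where $-\mathsf z=-2.338\ldots$ is the largest zero of the Airy function.

\begin{theorem}\label{t:second}
Assume that
\begin{equation}\label{cond}
\limsup s/d<1/2,\qquad\limsup\Psi<1,\qquad s\,(\Psi+p+1/a)\to\infty .
\end{equation}
Then
\[
R^*=R-(1+o(1))\,\frac\kappa W\,\J\Big(\frac{\mu W^{3/2}}{\kappa}\Big).
\]
\end{theorem}

The second condition in \eqref{cond} says that thresholding is better by a fixed fraction than selecting nothing. The third holds whenever $s/\sqrt{\log d}\to\infty$, since either $p\ge1/4$ or $a^2\le4\log d$. It also holds whenever $s\to\infty$ and $\liminf p>0$. The improvement over $R$ is obtained by selectors that compare $Y_j$ with a smooth function of $\sum_{i\ne j}\psi(Y_i)$. They can be computed in $O(d)$ operations.

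\begin{corollary}\label{c:phase}
Let $s\to\infty$, $a\to\infty$, $s/d\to q\in[0,1/2)$ and $p\to p_0>0$. Then
\[
R-R^*\asymp\min(1,Rs^{-2/3}),
\]
so the remainder in Theorem~\ref{t:main} has the optimal order. More precisely:
\begin{itemize}
\item[(i)] If $R/s^{2/3}\to\infty$, then $\displaystyle R-R^*\to\frac{\sin(\pi p_0)}{2\pi}$.
\item[(ii)] If $R/s^{2/3}\to0$, then
\[
\frac{R^*}{R}=1-\big(\mathsf z+o(1)\big)\{2p_0(1-p_0)\}^{1/3}\Big(\frac{1-p_0-q}{1-q}\Big)^{2/3}s^{-2/3}.
\]
\end{itemize}
\end{corollary}

To illustrate, let $s\sim d^{1-\delta}$ and $a=\sqrt{2r\log d}$, with $0<\delta<1$ and $r>\delta$. Then $p_0=(r-\delta)/(2r)$ and $R=d^{1-\delta-(r-\delta)^2/(4r)+o(1)}$. Case (i) holds below the curve
\[
\sqrt r=\sqrt{(1-\delta)/3}+\sqrt{(1+2\delta)/3},
\]
and case (ii) holds above it. This curve lies strictly between the boundary $\sqrt r=\sqrt\delta$ of almost full recovery and the boundary $\sqrt r=1+\sqrt{1-\delta}$ of exact recovery.

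\begin{remark}\rm
We do not obtain a closed form for $R^*$ at fixed $(d,s,a)$. Theorem~\ref{t:second} also leaves out the limits $s/d\to1/2$ and $\Psi\to1$, and the very sparse case where $s(\Psi+p+1/a)$ stays bounded. Theorems~\ref{t:main} and~\ref{t:first} still apply there.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lemma}{0}

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function.

\subsection*{Reduction to a Bayes risk}

We begin in the setting of Theorem~\ref{t:gen}. It covers the lower bounds in the Gaussian model. Indeed, we may give every signal the value $a$, with an independent random sign in the two-sided case. Then the $Y_j$ are sufficient, and we take for $f_0,f_1$ their densities under $P_0,P_a$. For $x_0,x_1\ge0$, let
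\[
m(x_0,x_1)=\int\min(x_0uf_0,\,x_1sf_1).
\]
This function is concave and homogeneous of degree one, and $m(1,1)=R$.

Let $Q_k$ be the law of the first $d-1$ observations when the signals among them form a uniformly distributed set $S$ of size $k$. Given a random variable $K$ with law $\nu$ on $\{0,\dots,s\}$, put $\nu_{s+1}=0$ and
\[
x_{0k}=\frac{d-k}{u}\nu_k,\qquad x_{1k}=\frac{k+1}{s}\nu_{k+1},\qquad F_i=\sum_{k=0}^sx_{ik}Q_k\quad(i=0,1).
\]
Draw the support uniformly among the sets of size $K$. On the events $\{\eta_d=0\}$ and $\{\eta_d=1\}$, the first $d-1$ observations are distributed as $uF_0/d$ and $sF_1/d$, respectively. All $d$ coordinates contribute equally to the Bayes risk. The Neyman--Pearson lemma and the superadditivity of $m$ therefore give
\begin{equation}\label{bayes}
R^*\ge\int m(dF_0,dF_1)\ge\sum_{k=0}^{s-1}m(x_{0k},x_{1k}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
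Let $\nu$ be the binomial law with parameters $d$ and $s/d$, conditioned on $\{0,\dots,s\}$. Then $x_{0k}=x_{1k}$ for $k<s$, so the last sum in \eqref{bayes} equals $R\,\E K/s$. Put $J=s-K$. Multiplying $x_{0k}=x_{1k}$ by $su(s-k)$ and summing over $k<s$ gives
\[
s\,\E[(d-K)J]=u\,\E[K(J+1)],\qquad\text{that is,}\qquad \E J^2=\frac ud\,\E K .
\]
Hence $\E J^2+\E J\le s$. Since $\E J^2\ge\max\{\E J,(\E J)^2\}$, we get $\E J\le\min(s/2,\sqrt s)$.
\end{proof}

From now on the model is Gaussian. With $\tau=\log(x_0/x_1)$, we have
\begin{equation}\label{mform}
m(x_0,x_1)=x_0uP_0(Y\ge\tau)+x_1sP_a(Y<\tau).
\end{equation}
The function
\[
D(x_0,x_1)=u\alpha x_0+s\beta x_1-m(x_0,x_1)=\int_0^\tau(x_0e^{-y}-x_1)\,\omega(y)\,dy
\]
is nonnegative, homogeneous and subadditive. It is at most $(x_0-x_1)uP_0(0\le Y<\tau)$ if $\tau>0$, and at most $(x_1-x_0)sP_a(\tau\le Y<0)$ if $\tau<0$. In both cases,
\begin{equation}\label{Dbound}
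D(x_0,x_1)\le|x_0-x_1|\min\big\{R,\ uP_0(|Y|\le|\tau|),\ sP_a(|Y|\le|\tau|)\big\}.
\end{equation}
In terms of $D$, inequality \eqref{bayes} reads
\begin{equation}\label{gap}
R-R^*\le\mu\,\E(s-K)+\int D(dF_0,dF_1)\le\mu\,\E(s-K)+\sum_{k=0}^sD(x_{0k},x_{1k}).
\end{equation}

\subsection*{Estimates for one observation}

Let $z(y)$ be the value of $Z$ at which $Y=y$. Put $t=z(0)$, $b=a-t$ and $\bar b=\max(b,1)$. The definition of $\ell$ gives
\begin{equation}\label{basic}
0\le t-\frac a2-\frac La\le\frac{\log2}a,\qquad|Y-a(Z-t)|\le\log2,\qquad|\ell'|\le a .
\end{equation}
In particular, $b\le a/2$.

\begin{proof}[Proof of Proposition~\ref{p:sep}]
Let $t_0,\alpha_0,\beta_0$ be the values of $t,\alpha,\beta$ obtained when $L$ is replaced by 0. We claim that $\alpha_0\le\beta_0$. In the one-sided case, they are equal. In the two-sided case, put $x=at_0$ and $T=\tanh x$, so that $\log\cosh x=a^2/2$. Then $dt_0/da=1/T-t_0/a$ and $\varphi(t_0\mp a)=\varphi(t_0)e^{\pm x}/\cosh x$. It follows that
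\[
\frac{d}{da}(\beta_0-\alpha_0)=2\varphi(t_0)\Big(\frac{2-T^2}{T}-\frac{x}{\log\cosh x}\Big).
\]
The function $xT/(2-T^2)-\log\cosh x$ vanishes at $x=0$ and has derivative
\[
\frac{1-T^2}{2-T^2}\Big(x\,\frac{2+T^2}{2-T^2}-T\Big)\ge0 .
\]
So $\beta_0-\alpha_0$ is nonincreasing in $a$. It tends to 0 as $a\to\infty$, which proves the claim.

Next, $t\ge t_0+L/a$ and $t_0\ge a/2$, so $t^2-t_0^2\ge L$. Since $e^{x^2/2}\Phi(-x)$ is decreasing, $\alpha\le e^{-L/2}\alpha_0\le e^{-L/2}\beta$. Finally, $P_\vartheta$ is stochastically increasing in $\vartheta\ge0$. The maximum risk of thresholding is thus $\max_{k\le s}\{k\beta+(d-k)\alpha\}=R$.
\end{proof}

\begin{lemma}\label{l:one}
Let $a\ge a_0>0$ and $b\ge-b_0$, and put $y_0=a_0^2/4$. The following statements hold with constants depending only on $a_0$ and $b_0$.
\begin{itemize}
\item[(i)] On $[-y_0,y_0]$, the first two derivatives of $\log\omega$ are bounded, and $\omega\asymp\kappa\asymp s\varphi(b)/a$. For $y\ge0$, we have $\omega(y)\le\kappa e^{y/2}$. Moreover, $u\alpha\le2\kappa\le Cs\beta$.
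\item[(ii)] $E_\vartheta e^{-|Y|}\le C\varphi(b)/a$ for all $\vartheta\ge a$. In particular, $uE_0\psi^2(Y)\le C\kappa$.
\item[(iii)] For $\vartheta\ge a$ and $|y|\le y_0$,
\[
P_a(Y<y)-P_\vartheta(Y<y)\ge c\,\{E_\vartheta\psi(Y)-E_a\psi(Y)\}\ge0 .
\]
\item[(iv)] $D(1,1+x)\le C\kappa x^2$ for all $x\ge-1$, and $D(1,1+x)=\frac12\kappa x^2(1+O(|x|))$ as $x\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $z=z(y)$. Up to a factor between 1 and 2, $\omega(y)$ equals $s\varphi(z-a)/\ell'(z)$. It is also a constant multiple of $e^y\varphi(z)/\ell'(z)$, so
\[
(\log\omega)'(y)=1-\frac z{\ell'(z)}-\frac{\ell''(z)}{\ell'(z)^2}.
\]
The right-hand side is $1-z/a$ in the one-sided case, and $1-(z/a)\coth(az)-\sinh^{-2}(az)$ in the two-sided case. For $|y|\le y_0$, we have $az\ge a^2/2+L+y\ge y_0$. Thus $\ell'(z)\asymp a$, and also $|z-t|\le C/a$ and $z/a\le C$. This proves the first assertion. For $y\ge0$, we have $z\ge a/2$, whence $(\log\omega)'\le1/2$. Finally, $u\alpha=\int_0^\infty e^{-y}\omega(y)dy$ and $s\beta\ge\int_{-y_0}^0\omega(y)dy$.

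(ii) Since $-b_0\le b\le a/2$, the density of $Z$ under $P_\vartheta$ is at most
\[
2\varphi((a-z)_+)\le C\varphi(b)e^{a|z-t|/2}.
\]
By \eqref{basic}, $e^{-|Y|}\le2e^{-a|Z-t|}$, and integration gives the first bound. For the second, note that $uE_0\psi^2=sE_a\psi(1-\psi)\le sE_ae^{-|Y|}$.

(iii) The left-hand side is $\int_a^\vartheta\varphi(z-v)\,dv$ in the one-sided case. In the two-sided case, the integrand has the additional factor $1-e^{-2zv}\ge c$. For $a\le v\le a+1/\bar b$, we have $|v-z-b|\le C/\bar b$. So the left-hand side is at least $c\varphi(b)\min(\vartheta-a,1/\bar b)$. On the other hand, (ii) gives
\[
\frac{d}{d\vartheta}E_\vartheta\psi\le aE_\vartheta\psi(1-\psi)\le C\varphi(b).
\]
We also have $E_\vartheta\psi-E_a\psi\le V/s\le R/s\le C\beta\le C\varphi(b)/\bar b$. The claim follows.

(iv) Near $x=0$, use (i) in the integral formula for $D$. For $x\le-c$, we have $D(1,1+x)\le u\alpha\le2\kappa$. For $x\ge c$, \eqref{Dbound} and (ii) give $D(1,1+x)\le x(1+x)sE_ae^{-|Y|}\le C\kappa x^2$.
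\end{proof}

We used above the upper bound in
\begin{equation}\label{VR}
R/2\le V\le R ,
\end{equation}
which holds because $V=\int uf_0\,sf_1/(uf_0+sf_1)$.

\subsection*{Neighboring mixtures}

Write $\psi_i=\psi(Y_i)$ and $\mathbf Y=(Y_1,\dots,Y_{d-1})$. Let $\E_k$ be the expectation over the pair $(S,\mathbf Y)$ defining $Q_k$. With all indices ranging over $\{1,\dots,d-1\}$, set
\[
M=\sum_i\psi_i,\qquad N_0=\sum_{i\notin S}\psi_i,\qquad N_1=\sum_{i\in S}(1-\psi_i),\qquad n_k=\E_k(N_0\mid\mathbf Y).
\]
Let $e_k$ be the $k$th elementary symmetric polynomial in the variables $e^{Y_i}$, and let $r_k=e_{k-1}/e_k$.

\begin{lemma}\label{l:mix}
For $1\le k\le s$,
\[
\frac ks\,dQ_{k-1}=\frac{d-k}{u}\,r_k\,dQ_k,\qquad
r_k=\frac{\E_k(N_1\mid\mathbf Y)}{n_{k-1}}=\frac{n_k+k-M}{n_{k-1}},\qquad 0\le n_{k-1}-n_k\le1 .
\]
\end{lemma}

\begin{proof}
The first identity follows from $dQ_k/dQ_0=(u/s)^ke_k/\binom{d-1}k$. Given $\mathbf Y$, a set $S$ of size $k$ has probability $\prod_{i\in S}e^{Y_i}/e_k$. Match each pair $(S,i)$ such that $|S|=k-1$ and $i\notin S$ with the pair $(S\cup\{i\},i)$. Since $\psi_i=e^{Y_i}(1-\psi_i)$, we obtain $e_{k-1}n_{k-1}=e_k\E_k(N_1\mid\mathbf Y)$. Also, $N_1-N_0=k-M$ when $|S|=k$. This proves the formulas for $r_k$.

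The conditional odds of $\{i\in S\}$ are $e^{Y_i}e^{(i)}_{k-1}/e_k^{(i)}$, where the superscript means that the $i$th variable is omitted. They are nondecreasing in $k$ by Newton's inequalities. So, from $k-1$ to $k$, the inclusion probabilities have nonnegative increments, and these sum to 1. The difference $n_{k-1}-n_k$ is the average of the $\psi_i$ with these increments as weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:sep} and Theorem~\ref{t:gen} give $R/2\le R^*\le R$. Let $H^2=\int(\sqrt{dQ_s}-\sqrt{dQ_{s-1}})^2$. We will use that squared Hellinger distance is at most the $\chi^2$-divergence, and that
\begin{equation}\label{elem}
|x_0-x_1|\min(1,|\tau|)\le C(\sqrt{x_0}-\sqrt{x_1})^2 .
\end{equation}

\emph{Case $a\ge1$.} We claim that $\omega\le CR$ on $[-1/4,1/4]$. For $b\ge0$, this is Lemma~\ref{l:one}(i). For $b<0$, we still have $\ell'\asymp a$ on this interval, so $\omega\le Cs$, while $\beta\ge\Pb(-1<\xi<0)$. By \eqref{Dbound} and \eqref{elem},
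\begin{equation}\label{DH}
D(x_0,x_1)\le CR(\sqrt{x_0}-\sqrt{x_1})^2 .
\end{equation}
Lemma~\ref{l:mix} with $k=s$ shows that the two expressions
\[
d\bar Q=\E_{s-1}(N_0/V\mid\mathbf Y)\,dQ_{s-1}=\E_s(N_1/V\mid\mathbf Y)\,dQ_s
\]
define the same measure. The variable $N_0$ under $\E_{s-1}$, and the variable $N_1$ under $\E_s$, are sums of independent $[0,1]$-valued variables with total mean $V$. Each has variance at most $V$. By Jensen's inequality, the $\chi^2$-divergence of $\bar Q$ from either $Q_{s-1}$ or $Q_s$ is at most $1/V$. Hence $H^2\le4/V\le8/R$. Taking $K=s$ in \eqref{gap} and using \eqref{DH}, we get $R-R^*\le CRH^2\le C$.

Next, let $n=\lfloor s^{1/3}\rfloor$, and take $\nu_{s-i}$ proportional to $\sin^2(\pi(i+1)/(n+2))$ for $0\le i\le n$ and zero otherwise. Then
\[
\sum_k(\sqrt{x_{0k}}-\sqrt{x_{1k}})^2\le C\sum_k(\sqrt{\nu_k}-\sqrt{\nu_{k+1}})^2+\frac{Cn^2}{s^2}\le Cs^{-2/3}.
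\]
Also, $\mu\,\E(s-K)\le nR/s$. Now \eqref{gap} and \eqref{DH} give $R-R^*\le CRs^{-2/3}$.

\emph{Case $a<1$.} Here $\beta\ge c$, because $t\ge a/2$ in the one-sided case and $t\ge1$ in the two-sided case. So $Rs^{-2/3}\ge c$, and it suffices to prove that $R-R^*\le C$.

We have $P_0(|Y|\le y)\le Cy/a^2$ for all $y>0$. This is clear in the one-sided case and for $y>a^2/4$. In the two-sided case, $|Y|\le a^2/4$ implies $Z\ge1/\sqrt2$, and thus $\ell'(Z)\ge ca^2$, which gives the bound. By \eqref{Dbound}, \eqref{elem} and \eqref{gap} with $K=s$, we get $R-R^*\le Cua^{-2}H^2$. As in \cite{GR},
\[
\frac{dQ_s}{dQ_{s-1}}=\E_{s-1}\Big(\frac1u\sum_{i\notin S}e^{\ell(Z_i)}\,\Big|\,\mathbf Y\Big).
\]
Therefore $H^2\le(e^{a^2}-1)/u\le2a^2/u$, which completes the proof.
\end{proof}

\subsection*{First-order asymptotics}

If $a\to\infty$ and $p\to p_0>0$, then $b/a\to p_0$, $t/a\to1-p_0$ and $z(y)=t+(y+o(1))/a$. The relation $\Phi(-x)\sim\varphi(x)/x$ then gives, locally uniformly in $y$,
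\begin{equation}\label{mills}
\frac{sP_a(Y<y)}R\to(1-p_0)e^{p_0y},\qquad\frac{uP_0(Y\ge y)}R\to p_0e^{-(1-p_0)y},\qquad\frac\kappa R\to p_0(1-p_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:first}]
The sum in \eqref{rho} is $\sum_{k<s}x_{0k}^px_{1k}^{1-p}$. By the inequality of arithmetic and geometric means, it is at most $\E\{p(d-K)/u+(1-p)K/s\}\le1$. The prior from the proof of Theorem~\ref{t:gen} gives $\rho\ge1-s^{-1/2}$. So both $\rho$ and $R^*/R$ tend to 1 if $s\to\infty$. Passing to subsequences, we may assume that $s$ is fixed, that $d$ is fixed or tends to infinity, and that $p\to p_0$.

\emph{Case $p_0=0$.} Then $L\to\infty$. We claim that $\liminf sP_a(Y<y)/R\ge1$ for each fixed $y$. If $b\to-\infty$, then $z(y)-a\to\infty$, as is seen by considering $a\ge1$ and $a<1$ separately. In this case, $P_a(Y<y)\to1$, while $R\le s$. If $b$ is bounded below, then $a\to\infty$ and $b=o(a)$. In this case, $P_a(Y<y)\sim\beta\asymp\varphi(b)/\bar b$ and $u\alpha\le2\kappa=o(s\beta)$. The claim follows.

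For any fixed $\nu$ with positive entries, \eqref{bayes} and \eqref{mform} now give $\liminf R^*/R\ge\E K/s$. Clearly, $\liminf\rho\ge\E K/s$ as well. Since $\E K/s$ can be arbitrarily close to 1, both quantities tend to 1.

\emph{Case $p_0>0$.} Then $a\to\infty$ and $R\to0$. Let $\rho_0$ be the value of \eqref{rho} with $p$ replaced by $p_0$, and $(d-k)/u$ replaced by its limit. By continuity, $\rho\to\rho_0$. A maximizer $\nu$ of the limiting problem has positive entries. Indeed, moving a small mass $\varepsilon$ to a zero entry adjacent to a positive one would gain at least $c\varepsilon^{1-p_0}$ and lose $O(\varepsilon)$. By \eqref{mform} and \eqref{mills}, $m(x_0,x_1)/R\to x_0^{p_0}x_1^{1-p_0}$ locally uniformly in $x_0,x_1>0$. So \eqref{bayes} gives $\liminf R^*/R\ge\rho_0$.

For the upper bound, let $\tau_k=\lim\log(x_{0k}/x_{1k})$ for $k<s$, and $\tau_s=+\infty$. By homogeneity, the stationarity conditions at $\nu$ read
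\begin{equation}\label{kkt}
(1-p_0)\frac ks\,e^{p_0\tau_{k-1}}+p_0\Big(\lim\frac{d-k}u\Big)e^{-(1-p_0)\tau_k}=\rho_0,\qquad0\le k\le s,
\end{equation}
where the first term is absent for $k=0$. Replace $\tau_s$ by a large constant and define
\[
\hat k_j=\min\Big\{s,\sum_{i\ne j}I(Y_i\ge0)\Big\},\qquad\hat\eta_j=I(Y_j\ge\tau_{\hat k_j}).
\]
The count $\hat k_j$ is independent of $Y_j$. By Proposition~\ref{p:sep}, it differs from the number of signals outside $j$ with probability at most $R$. Using \eqref{mills}, the risk at any $\theta\in\Theta$ with $k$ signals is therefore at most
\[
kP_a(Y<\tau_{k-1})+(d-k)P_0(Y\ge\tau_k)+O(R^2).
\]
By \eqref{mills} and \eqref{kkt}, $\limsup R^*/R\le\rho_0+e^{-(1-p_0)\tau_s}$. It remains to let $\tau_s\to\infty$.
\end{proof}

\subsection*{Second-order asymptotics}

We use the variational formula for Fisher information \cite[Section 4.4]{Huber}:
\[
\frac12\,\mathcal I(X)=\sup_{g\in C_c^\infty(\mathbb R)}\E\{g'(X)-g^2(X)/2\}.
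\]
This supremum is finite if and only if $X$ has an absolutely continuous density $f$ with $\int f'^2/f<\infty$, and then $\mathcal I(X)=\int f'^2/f$. In particular, $\mathcal I$ is weakly lower semicontinuous, invariant under reflection, and does not increase under convolution. For $v\ge0$ and $0<\lambda<\infty$, let
\[
G(v,\lambda)=\inf_{U\ge0}\Big\{\lambda\E U+\frac12\,\mathcal I(U+\sqrt v\,\xi)\Big\}.
\]

\begin{lemma}\label{l:var}
(i) For every $G'<G(v,\lambda)$, there is $g\in C_c^\infty(\mathbb R)$ such that
\[
\lambda x+\E(g'-g^2/2)(-x+\sqrt v\,\xi)\ge G'\qquad\text{for all }x\ge0 .
\]
(ii) $G(0,1)=2^{1/3}\mathsf z$. The function $\J=G(1,\cdot)$ is positive, concave and nondecreasing, and satisfies \eqref{Jlim}.
\end{lemma}

\begin{proof}
(i) For a law $\Pi$ on $[0,\infty)$ with finite mean, let $\Xi(\Pi,g)$ be the integral of the left-hand side with respect to $\Pi(dx)$. It is affine and lower semicontinuous in $\Pi$, and concave in $g$. For every $\Pi$, we have $\sup_g\Xi(\Pi,g)>G'$. The set $\{\Pi:\Xi(\Pi,0)\le G'\}$ is weakly compact. Hence there are $g_0=0,g_1,\dots,g_n$ with $\max_i\Xi(\Pi,g_i)>G'$ for all $\Pi$.

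Separating the convex set of vectors $(\Xi(\Pi,g_i))_{i}$ from $(-\infty,G']^{n+1}$, we find probability weights $c_i$ with $\sum_ic_i\Xi(\Pi,g_i)\ge G'$ for all $\Pi$. By concavity, $g=\sum_ic_ig_i$ has the required property.

(ii) Writing the density of $U$ as $\phi^2$, we get
\begin{equation}\label{airy}
G(0,1)=\inf\Big\{\int_0^\infty(2\phi'^2+x\phi^2)\,dx:\ \phi(0)=0,\ \int_0^\infty\phi^2=1\Big\}.
\end{equation}
The ground state is proportional to $\operatorname{Ai}(2^{-1/3}x-\mathsf z)$, with eigenvalue $2^{1/3}\mathsf z$.

The function $\J$ is an infimum of nondecreasing affine functions, and $\J\le1/2$. As $\lambda\to\infty$, near-minimizers $U$ tend to 0 in probability, so lower semicontinuity gives $\J(\lambda)\to1/2$. By scaling, $\J(v^{3/2})=vG(v,1)$. We have $G(v,1)\le G(0,1)$, so the near-minimizers for $G(v,1)$ have bounded means and are tight. Lower semicontinuity then gives $G(v,1)\to G(0,1)$ as $v\to0$. This proves \eqref{Jlim}, and positivity follows.
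\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:second}]
\emph{Step 0: orders of magnitude.} By \eqref{cond}, $L\ge c$. Since $\Psi\ge\beta\ge\Pb(|\xi|<-b)$, the sequence $b$ is bounded below. Then \eqref{basic} gives $a\ge c$, so Lemma~\ref{l:one} applies. Proposition~\ref{p:sep} gives $\mu\asymp\beta$.

Put $q=s/d$, and let $\bar E$ refer to the mixture $(1-q)P_0+qP_a$. Then
\[
q(1-q)\gamma=\bar E(\psi-q)^2,\qquad q(1-\Psi)=\bar E(2\psi-1)_+ .
\]
Since $(\psi-q)^2\ge(1-2q)(2\psi-1)_+$, we get $\gamma\ge(1-2q)(1-\Psi)\ge c$. Using also \eqref{VR} and $\beta\le C\varphi(b)/\bar b$, we obtain
\begin{equation}\label{orders}
W\asymp V\asymp R\asymp s\mu,\qquad cs(p+1/a)\le\kappa/\mu\le Cs .
\end{equation}
Moreover, $sE_a(1-\psi)^2+uE_0\psi^2=V$, which gives
\begin{equation}\label{variance}
s\Var_a\psi+u\Var_0\psi=V\gamma .
\end{equation}

Let $\Lambda=\mu W^{3/2}/\kappa$. Passing to subsequences, we distinguish two cases.
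\begin{itemize}
\item Case I: $\Lambda\to\lambda\in(0,\infty]$. Set $w=\sqrt W$ and $v=1$.
\item Case II: $\Lambda\to0$. Set $w=(\kappa/\mu)^{1/3}$, $v=0$ and $\lambda=1$.
\end{itemize}
In both cases, $w\asymp\max\{\sqrt W,(\kappa/\mu)^{1/3}\}$. By \eqref{cond} and \eqref{orders},
\[
w\to\infty,\qquad\kappa/w^2\le C,\qquad W/w^2\to v,\qquad\mu w^3/\kappa\to\lambda .
\]
In view of Lemma~\ref{l:var}(ii), we must prove that
\begin{equation}\label{goal}
\frac{w^2}{\kappa}(R-R^*)\to G(v,\lambda),\qquad\text{where }G(1,\infty):=1/2 .
\end{equation}

\emph{Step 1: construction of a selector.} Fix $\lambda'\in(0,\lambda)$ and $G'<G(v,\lambda')$, and take $g$ from Lemma~\ref{l:var}(i) for $(v,\lambda')$. Constants in this step may depend on $g$. Define
\[
T=\frac1\gamma\Big(\sum_{i=1}^d\psi_i-s\Big),\qquad T_j=T-\frac{\psi_j}\gamma,\qquad h(x)=\frac1w\,g\Big(\frac xw\Big),\qquad\hat\eta_j=I(Y_j\ge h(T_j)).
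\]
Let $\theta\in\Theta$ have support $S$. Put
\[
J=s-|S|,\qquad\Delta=\sum_{j\in S}\{E_{|\theta_j|}\psi-E_a\psi\}\ge0 .
\]
All estimates below are uniform in $\theta$. By Lemma~\ref{l:one}(i), with $\chi=\omega'(0)/\kappa=O(1)$ and $|y|\le y_0$,
\begin{align*}
P_a(Y<y)&=\beta+\frac\kappa s\Big(y+\frac\chi2y^2+O(|y|^3)\Big),\\
P_0(Y\ge y)&=\alpha-\frac\kappa u\Big(y+\frac{\chi-1}2y^2+O(|y|^3)\Big).
\end{align*}
The functions $h,h',h''$ are $O(w^{-1})$, $O(w^{-2})$ and $O(w^{-3})$, respectively. The variable $T_j$ is independent of $Y_j$, and $|T-T_j|\le C$. Hence
\begin{align*}
\E_\theta h(T_j)&=\E_\theta h(T)-\gamma^{-1}\E_\theta\psi_j\;\E_\theta h'(T)+O(w^{-3}),\\
\E_\theta h^2(T_j)&=\E_\theta h^2(T)+O(w^{-3}).
\end{align*}
Note also that
\[
\frac1s\sum_{j\in S}\E_\theta\psi_j-\frac1u\sum_{j\notin S}\E_\theta\psi_j=\gamma+O\Big(\frac{J+\Delta}s\Big).
\]
Condition on $T_j$, apply Lemma~\ref{l:one}(iii) for $j\in S$, and sum over $j$. With $\Gamma=g'-g^2/2$, this gives
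\begin{equation}\label{riskexp}
\E_\theta|\hat\eta-\eta|\le R-\mu J-c\Delta-\frac\kappa{w^2}\E_\theta\Gamma(T/w)+O\Big(\frac\kappa{w^3}+\frac{\kappa J}{sw}+\frac{\kappa\Delta}{sw^2}\Big).
\end{equation}
The three error terms are $o(\kappa/w^2)$, $o(\mu J)$ and $o(\Delta)$, respectively.

Let $\theta^\circ$ be obtained from $\theta$ by setting all its nonzero entries equal to $a$. By stochastic monotonicity, the two versions of $T$ can be coupled so that their mean absolute difference is $\Delta/\gamma$. Since $\Gamma$ is Lipschitz, replacing $\E_\theta\Gamma$ by $\E_{\theta^\circ}\Gamma$ in \eqref{riskexp} costs $O(\kappa\Delta/w^3)=o(\Delta)$. The term $-c\Delta$ thus absorbs all errors involving $\Delta$. With $x=J/w$, we obtain, eventually,
\[
\E_\theta|\hat\eta-\eta|\le R-\frac\kappa{w^2}\big\{\lambda'x+\E_{\theta^\circ}\Gamma(T/w)+o(1)\big\}.
\]
Choose $B$ with $\lambda'B-\sup|\Gamma|\ge G'$. For $x>B$, the expression in braces is at least $G'+o(1)$.

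Now let $x\le B$. Under $\theta^\circ$, the statistic $T$ has mean $-J$ and, by \eqref{variance}, variance $W+O(w)$. Its summands are independent and bounded. By Lindeberg's theorem, or Chebyshev's inequality if $v=0$,
\[
\E_{\theta^\circ}\Gamma(T/w)=\E\,\Gamma(-x+\sqrt v\,\xi)+o(1)
\]
uniformly in $x\le B$. By the choice of $g$, the expression in braces is again at least $G'+o(1)$. Letting $G'\uparrow G(v,\lambda')$ and then $\lambda'\uparrow\lambda$, we see that the lower limit in \eqref{goal} is at least $G(v,\lambda)$.

\emph{Step 2: the prior in Case II.} By modifying the tail of the ground state, we can choose a smooth near-minimizer $\phi$ of \eqref{airy} that is positive on $(0,\infty)$, has $\phi'(0)>0$, and is a multiple of $e^{-x}$ for large $x$. Take $\nu_{s-i}$ proportional to $\phi^2((i+1)/w)$, $0\le i\le s$. For $k=s-i$ and $x=(i+1)/w$,
\[
\frac{x_{1k}}{x_{0k}}=\frac{\phi^2(x-1/w)}{\phi^2(x)}\cdot\frac{1-(i-1)/s}{1+i/u}.
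\]
By \eqref{orders}, $w^3\le Cs$. Hence $w(x_{1k}/x_{0k}-1)\to-2\phi'(x)/\phi(x)$ locally uniformly on $(0,\infty)$. For all $k$, we also have
\[
w\,|x_{1k}/x_{0k}-1|\le C(x+1/x),\qquad x_{0k}\le C\phi^2(x)/w .
\]
Lemma~\ref{l:one}(iv) and dominated convergence for the Riemann sums give
\[
\frac{w^2}\kappa\sum_kD(x_{0k},x_{1k})\to2\int\phi'^2,\qquad\frac{w^2}\kappa\,\mu\,\E(s-K)\to\int x\phi^2 .
\]
Together with \eqref{gap}, this proves \eqref{goal} in Case II.

\emph{Step 3: the prior in Case I.} Here $V\to\infty$. Take $K=s-\lfloor\sqrt V\,U\rfloor$, where $U\ge0$ is fixed and takes finitely many values. If $\lambda=\infty$, take $U=0$. If $\lambda<\infty$, then $V\le Cs^{2/3}$ by \eqref{orders}, and so $\gamma\to1$. In that case,
\begin{equation}\label{meanterm}
\mu\,\E(s-K)\le\frac\kappa W\{\lambda\E U+o(1)\}.
\end{equation}
Below, $k$ ranges over the integers with $0\le s-k\le\sqrt V\max U$. By Lemma~\ref{l:mix},
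\begin{equation}\label{Fs}
dF_0=\sum_k\nu_k\frac{d-k}u\,dQ_k,\qquad dF_1=\sum_k\nu_k\frac{d-k}u\,r_k\,dQ_k,\qquad r_k-1=\frac{k-M+O(1)}{n_{k-1}},
\end{equation}
where the term $O(1)$ lies in $[-1,0]$. For a large fixed $B$, put
\[
\zeta=\frac{M-s}{\sqrt V},\qquad\mathcal A=\{|\zeta|\le B,\ |n_s-V|\le B\sqrt V\}.
\]

We first bound the contribution of $\mathcal A^c$. Constants here do not depend on $B$. Under $\E_k$, both $N_0$ and $N_1$ are sums of independent $[0,1]$-valued variables, with total mean $V+O(\sqrt V)$. It follows that
\[
\E_k(k-M)^4\le CV^2,\qquad\E_k(n_k-V)^2\le CV .
\]
Since $|n_s-n_k|\le s-k$, we get $Q_k(\mathcal A^c)\le C/B^2$. Let $\mathcal B_k=\{n_{k-1}<V/2\}$. By Lemma~\ref{l:one}(iv), \eqref{Fs} and the Cauchy--Schwarz inequality,
\[
\int_{\mathcal A^c\setminus\mathcal B_k}D(1,r_k)\,dQ_k\le\frac{C\kappa}{V^2}\int_{\mathcal A^c}(|k-M|+1)^2\,dQ_k\le\frac{C\kappa}{BV}.
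\]
On $\mathcal B_k$, we use $D(1,r_k)\le R(1+r_k)$ and $r_k\,dQ_k\le dQ_{k-1}$. For $l\in\{k-1,k\}$, we have $n_l<V/2$ on $\mathcal B_k$, and $N_0$ has at least $u-1$ summands under $\E_l$. By Jensen's inequality, the bound $e^{-x}\le1-x+x^2/2$ for $x\ge0$, and Lemma~\ref{l:one}(ii),
\[
\E_le^{-\varepsilon n_l}\le\E_le^{-\varepsilon N_0}\le\exp(-3\varepsilon V/4+C\varepsilon^2\kappa),\qquad\varepsilon>0 .
\]
Optimizing in $\varepsilon$ gives $Q_l(\mathcal B_k)\le e^{-cV^2/\kappa}$. Since $R\le2V$ and $V^2/\kappa\ge cV\to\infty$, we have $Re^{-cV^2/\kappa}=o(\kappa/V)$. The subadditivity of $D$ now yields
\begin{equation}\label{offA}
\int_{\mathcal A^c}D(dF_0,dF_1)\le\frac\kappa V\Big(\frac CB+o(1)\Big).
\end{equation}

On $\mathcal A$, we have $n_{k-1}=V+O(\sqrt V)$, so $r_k-1=(k-M)/V+O(1/V)$ uniformly. For each value $x$ of $U$, multiply the ratios $dQ_{k-1}/dQ_k$ from Lemma~\ref{l:mix}. Uniformly on $\mathcal A$, this gives
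\[
\frac{dQ_{s-\lfloor x\sqrt V\rfloor}}{dQ_s}=\exp\big(-x\zeta-x^2/2+o(1)\big).
\]
Here the factors $s(d-k)/(ku)$ contribute $\exp(O(V/s))$, which tends to 1 if $\lambda<\infty$. If $\lambda=\infty$, the product is empty. Let $f(z)=\E\varphi(z+U)$ be the density of $\xi-U$. By \eqref{Fs}, uniformly on $\mathcal A$,
\[
\frac{dF_0}{dQ_s}=\frac f\varphi(\zeta)+o(1),\qquad\sqrt V\,\frac{dF_1-dF_0}{dQ_s}=\frac{f'}\varphi(\zeta)+o(1).
\]
Lemma~\ref{l:one}(iv) then implies
\begin{equation}\label{onA}
\frac V\kappa\int_{\mathcal A}D(dF_0,dF_1)\le\frac12\,\E_s\Big[\frac{f'^2}{f\varphi}(\zeta)\,I(|\zeta|\le B)\Big]+o(1).
\end{equation}

If $\lambda=\infty$, then $f=\varphi$. By \eqref{variance}, the right-hand side of \eqref{onA} is at most $\frac12\E_s\zeta^2+o(1)=\gamma/2+o(1)$. Since $V=\gamma W$ and $\gamma\ge c$, combining \eqref{gap}, \eqref{offA} and \eqref{onA} and letting $B\to\infty$ proves \eqref{goal}.

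If $\lambda<\infty$, then $\zeta$ is asymptotically standard Gaussian under $Q_s$. The right-hand side of \eqref{onA} converges to $\frac12\int_{-B}^Bf'^2/f\le\frac12\mathcal I(U+\xi)$. Using also \eqref{meanterm}, we obtain
\[
\limsup\frac W\kappa(R-R^*)\le\lambda\E U+\frac12\,\mathcal I(U+\xi).
\]
It remains to remove the restriction to finitely many values. Given any $U\ge0$, take finitely valued $U_n\uparrow U$. The corresponding $f_n$ and $f_n'$ converge pointwise to $f$ and $f'$. Moreover,
\[
f_n'^2/f_n\le\E\{(z+U_n)^2\varphi(z+U_n)\},
\]
and these majorants converge pointwise, with all their integrals and that of their limit equal to 1. By generalized dominated convergence, $\mathcal I(U_n+\xi)\to\mathcal I(U+\xi)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:phase}]
Here $\Psi\to0$, and \eqref{cond} holds. By \eqref{mills},
\[
\kappa\sim p_0(1-p_0)R,\qquad\mu\sim\frac{1-p_0-q}{1-q}\cdot\frac Rs .
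\]
Next, $V=\int\psi'(y)\,sP_a(Y<y)\,dy$. By Lemma~\ref{l:one}(i), $sP_a(Y<y)\le CR(1+e^{y/2})$. Dominated convergence and the identity $\int\psi'(y)e^{p_0y}dy=\pi p_0/\sin(\pi p_0)$ give
\[
W\sim V\sim\frac{\pi\kappa}{\sin(\pi p_0)}.
\]
Thus $\mu W^{3/2}/\kappa\asymp R^{3/2}/s$. All the assertions now follow from Theorem~\ref{t:second} and \eqref{Jlim}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACR} K. Abraham, I. Castillo and E. Roquain. Sharp multiple testing boundary for sparse sequences. \emph{Ann. Statist.} 52 (2024). arXiv:2109.13601.
\bibitem{ACD} E. Arias-Castro, E. J. Cand\`es and M. A. Davenport. On the fundamental limits of adaptive sensing. \emph{IEEE Trans. Inform. Theory} 59 (2013). arXiv:1111.4646.
\bibitem{Bickel} P. J. Bickel. Minimax estimation of the mean of a normal distribution when the parameter space is restricted. \emph{Ann. Statist.} 9 (1981), 1301--1309.
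\bibitem{BMNT} C. Butucea, E. Mammen, M. Ndaoud and A. B. Tsybakov. Variable selection, monotone likelihood ratio and group sparsity. \emph{Ann. Statist.} 51 (2023). arXiv:2112.15042.
\bibitem{BNST} C. Butucea, M. Ndaoud, N. A. Stepanova and A. B. Tsybakov. Variable selection with Hamming loss. \emph{Ann. Statist.} 46 (2018), 1837--1875. arXiv:1512.01832.
\bibitem{FT} J. Friedman and J.-P. Tillich. Generalized Alon--Boppana theorems and error-correcting codes. \emph{SIAM J. Discrete Math.} 19 (2005).
\bibitem{GJWY} C. R. Genovese, J. Jin, L. Wasserman and Z. Yao. A comparison of the lasso and marginal regression. \emph{J. Mach. Learn. Res.} 13 (2012).
\bibitem{GR} E. Greenshtein and Y. Ritov. Asymptotic efficiency of simple decisions for the compound decision problem. \emph{IMS Lecture Notes Monogr. Ser.} 57 (2009), 266--275.
\bibitem{HH} J. Hannan and J. S. Huang. Equivariant procedures in the compound decision problem with finite state component problem. \emph{Ann. Math. Statist.} 43 (1972), 102--112.
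\bibitem{HR} J. F. Hannan and H. Robbins. Asymptotic solutions of the compound decision problem for two completely specified distributions. \emph{Ann. Math. Statist.} 26 (1955), 37--51.
\bibitem{Huber} P. J. Huber. \emph{Robust Statistics}. Wiley, 1981.
\bibitem{JJ} P. Ji and J. Jin. UPS delivers optimal phase diagram in high-dimensional variable selection. \emph{Ann. Statist.} 40 (2012).
\bibitem{Levit} B. Ya. Levit. On asymptotic minimax estimates of the second order. \emph{Theory Probab. Appl.} 25 (1981).
\bibitem{LH} Y. Liang and Y. Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584 (2025).
\bibitem{Shvets} A. Shvets. Fixed-composition shuffle asymptotics in the full-support Gaussian regime. arXiv:2602.09029 (2026).
\bibitem{SDT} T. Sudijono, E. Dobriban and E. Tchetgen Tchetgen. Sharp minimax theory for randomized experiments. arXiv:2608.13822 (2026).
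\end{thebibliography}

\end{document}
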